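\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Exact hierarchies of 4-dimensional quantum Hall fluid states and their irrational filling factors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct hierarchies of 4-dimensional quantum Hall fluid states and find that radicals replace the continued fractions of two dimensions. On the space of quaternions, compactified to $\CP^2$, we prove that the largest zero-energy filling of a family of $n$-layer two-body Hamiltonians is $\nu=[p+(\sum_a m_a^{-2})^{-1/2}]^{-2}$. The family contains the counterparts of the Jain states $n/(pn+1)$. Whenever $\nu$ is irrational, it is realized by an infinite sequence of unique ground states. On $S^4$ we give non-vanishing $SO(5)$ singlet wavefunctions for every level of Haldane's quasihole hierarchy, and prove that all the daughter fillings are irrational. We also prove that the bosonic parent state at $\nu=1/8$ is the unique densest zero mode of the contact interaction.
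\end{abstract}

\maketitle

Susskind \cite{Susskind} and Polychronakos \cite{Poly} described the Laughlin fluid on the plane by non-commutative Chern-Simons theory and by its finite matrix version. The ground state of the matrix model is a power of a determinant, and in this form the quantum Hall fluid (QHF) can be carried to higher dimensions.

Zhang and Hu \cite{ZH} did this on $S^4$, and Karabali and Nair \cite{KN} on $\CP^d$. Barns-Graham et al.\ \cite{ADHM} obtained the fluid on $\C^2$ from the ADHM matrix model. Two-body parent Hamiltonians for these Laughlin type states were studied in \cite{Chern,CL,WKD,Zhao}, and Wang, Klevtsov and Douglas \cite{WKD} related the zero modes on $\CP^2$ to Haiman's theorems \cite{Haiman}. Agarwal, Karabali and Nair \cite{AKN} derived an effective action for the same states from partons, and reported that they had found no workable extension of flux attachment.

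In two dimensions the Laughlin states are the first members of the hierarchies of Haldane \cite{Haldane} and Jain \cite{Jain}, whose $K$ matrices also describe Halperin's layered states \cite{Halperin,WZ}. Chen \cite{Chen} proposed 4-dimensional hierarchies in the Fock spaces of two matrix models, with
\begin{equation}
\nu=\frac{1}{\tilde k+c}\quad\hbox{and}\quad \nu=\frac{1}{\tilde k^3+c^3}
\label{chen}
\end{equation}
on the space of quaternions and on $S^4$ respectively, where $c=1/(p_1+1/(p_2+\cdots))$. These values come from applying the 2-dimensional recursion to $SU(2)$ multiplets. That work does not show that the states are non-zero, and gives no Hamiltonian that selects them.

We therefore ask whether hierarchical states occur as exact ground states in four dimensions, and at which fillings. We shall show that they do, and that the fillings are in general irrational. To our knowledge, earlier exact ground states of 4-dimensional pseudopotential Hamiltonians are all of Laughlin type. We treat the space of quaternions first, and then $S^4$.

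We begin with the models. The lowest Landau level on $\CP^d$ at flux $D$ is the space $V_D$ of homogeneous polynomials of degree $D$ in $z^0,\dots,z^d$. Its degeneracy is $g_d(D)=\binom{D+d}{d}$, and the filling factor is the limit of $N/g_d(D)$. Setting $z^0=1$ gives polynomials on $\C^d$. For $d=2$ this is the space of quaternions, where the total degree of a wavefunction measures its energy in a harmonic trap. For $d=3$, $V_D$ is the level of Zhang and Hu on $S^4$ with isospin $I=D/2$. It is irreducible under $SO(5)$, which acts through $Sp(4)\subset SU(4)$.

Let $e_d(k)$ be the least total degree of $k$ distinct monomials in $d$ variables. It is the least degree of a Slater determinant of $k$ particles. A set $S$ of $k=g_d(q)$ particles is called a closed shell. Its lowest determinant $\Phi_S$ is unique, has flux $q$, and is an $SU(d+1)$ singlet. In this case
\begin{equation}
e_d(k)=\frac{d}{d+1}\,qk .
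\label{shell}
\end{equation}

The abelian matrix model of \cite{ADHM} has two commuting $N\times N$ matrices $Z,\tilde Z$ and a vector $\varphi$. Its physical states at level $k$ are built from $k$ baryons
\begin{equation}
\epsilon^{i_1\cdots i_N}(Z^{a_1}\tilde Z^{b_1}\varphi)_{i_1}\cdots(Z^{a_N}\tilde Z^{b_N}\varphi)_{i_N},
\end{equation}
and its Hamiltonian counts quanta. On diagonal matrices with $\varphi=(1,\dots,1)$ a baryon becomes a Slater determinant. Hence every non-zero homogeneous sum of products of $k$ Slater determinants comes from a physical eigenstate.

The pair space $V_D\otimes V_{D'}$ is a sum of inequivalent $SU(d+1)$ multiplets, with highest weight vectors
$(z_i^0z_j^1-z_i^1z_j^0)^l(z_i^0)^{D-l}(z_j^0)^{D'-l}$. Let $P_l(ij)$ be their projectors. We use the pseudopotentials of \cite{Haldane,Chern,CL}, with a range that depends on the pair:
\begin{equation}
H=\sum_{i<j}\sum_{l<K_{ij}}\kappa_l P_l(ij),\qquad \kappa_l>0 .
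\label{H}
\end{equation}
The $l$-th vector vanishes to order exactly $l$ at $z_i=z_j$, and the order of vanishing is invariant under the group. So the zero modes of $H$ are the wavefunctions that vanish to order at least $K_{ij}$ at $z_i=z_j$. The homogeneous parts of a zero mode on $\C^d$ are again zero modes.

Suppose that every monomial of every zero mode on $\C^d$ has degree at least $E$. We apply this in each of the $d+1$ charts $z^\alpha=1$ and add. A zero mode on $\CP^d$ with fluxes $D_i$ then requires
\begin{equation}
d\sum_{i=1}^N D_i\ge (d+1)E .
\label{charts}
\end{equation}
If equality holds, the mode is homogeneous of degree $E$ on $\C^d$.

Which excitations can condense? A flux insertion multiplies the state by $\prod_i\ell(z_i)$, with $\ell$ linear, and raises $D$ by one. At finite filling there is room for only $O(N^{1/d})$ of these, so for $d>1$ they have zero density. We use instead point-like particles and holes added to one determinant of the Laughlin state. The other determinants attach the flux.

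Take $d=2$, and consider quasiparticles first. We place them in additional layers. Divide the particles into layers $A_1,\dots,A_n$ of sizes $N_a$, fix positive integers $p,m_1,\dots,m_n$, and put
\begin{equation}
K_{ij}=p+m_a\delta_{ab}\qquad (i\in A_a,\ j\in A_b).
\label{K}
\end{equation}
Layer $a$ has statistics $(-1)^{p+m_a}$. For closed shells a zero mode is
\begin{equation}
\Psi=\Phi_{\rm all}^{\,p}\prod_{a=1}^n\Phi_{A_a}^{\,m_a}.
\label{psi}
\end{equation}
In two dimensions the choice $m_1=\dots=m_{n-1}=1$ makes (\ref{K}) equivalent to the tridiagonal matrix with diagonal $(p+1,2,\dots,2,m_n+1)$ and off-diagonal entries $-1$. So the family includes all first quasiparticle daughters in Haldane's hierarchy, and the Jain states $n/(pn+1)$ at every level.

In two dimensions every zero mode is divisible by (\ref{psi}), and this fixes the maximal density. Here the diagonals have complex codimension two, and divisibility fails. The following lemma replaces it.

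{\bf Lemma.} {\it Let $S_1,\dots,S_r$ be sets of particles in $\C^2$, repetitions allowed. Suppose that each particle lies in exactly two of the sets, and that no three of the sets intersect pairwise. For positive integers $p_v$, let $K_{ij}$ be the sum of the $p_v$ with $i,j\in S_v$. If a polynomial $f$ vanishes to order at least $K_{ij}$ at $z_i=z_j$ for all pairs, then every monomial of $f$ has degree at least
\begin{equation}
E=\sum_v p_v\,e_2(|S_v|).
\label{E}
\end{equation}
If all $S_v$ are closed shells, the part of $f$ of degree $E$ is a multiple of $\prod_v\Phi_{S_v}^{p_v}$.}

For constant $K_{ij}=m$ this follows from Haiman's theorem that such $f$ form the $m$-th power of the ideal generated by the Slater determinants \cite{Haiman}. That theorem would also suffice for (\ref{K}) with all $m_a=1$. For unequal exponents, Turner \cite{Turner} proved a product formula for three particles. Our proof follows Haiman in passing to the Hilbert scheme, but needs only a count of dimensions.

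Write $z=(x,y)$, and let ${\rm Hilb}^k$ be the variety of ideals of codimension $k$ in $\C[x,y]$. We use three standard facts.

(a) ${\rm Hilb}^k$ is proper over the space of unordered $k$-tuples of points. Near a configuration made of several separate clusters, it is locally the product of the Hilbert schemes of the clusters \cite{Haiman}.

(b) The ideals supported at one fixed point form an irreducible variety ${\cal H}_k$ of dimension $k-1$ \cite{Briancon}.

(c) ${\rm Hilb}^k$ is covered by open sets on which a given set $\mu$ of $k$ monomials is a basis of the quotient ring. On such a set every ratio $\Delta/\Delta_\mu$ of a Slater determinant to the determinant of $\mu$ is regular \cite{Haiman98}.

{\it Proof.} To each configuration $X$ of $N$ distinct points attach the ideals of its subsets $S_v$. Let $Y_0$ be the closure of this graph in $\C^{2N}\times\prod_v{\rm Hilb}^{|S_v|}$, and let $Y$ be its normalization. Then $Y$ has dimension $2N$, is finite over $Y_0$, and is proper over $\C^{2N}$. By (c), $Y$ is covered by charts on which one product
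\begin{equation}
G=\prod_v\Delta_{\mu_v}(S_v)^{p_v}
\end{equation}
divides every product containing $p_v$ Slater determinants of each $S_v$. The polynomial $G$ is homogeneous of degree at least $E$. We claim that $f/G$ is regular on the chart.

Over distinct points some product of determinants is non-zero, so $G$ is a unit.

Next take a configuration in which only $z_i=z_j$. The determinants of a set not containing both $i$ and $j$ generate the unit ideal there. Those of a set containing both lie in $I_{ij}=(x_i-x_j,y_i-y_j)$, and they generate it locally. To see this, let the orbital $u$ be $1$ at the double point and $0$ at the other points. For each other particle $l$ of the set, let $u_l$ be $1$ at $z_l$ and $0$ at the remaining points, with a second order zero at the double point. The determinant of $u,xu,\{u_l\}$ has differential $\pm d(x_i-x_j)$, and the same holds with $y$ for $x$. Nakayama's lemma gives the assertion. So the products of determinants generate $I_{ij}^{K_{ij}}$ locally. This ideal contains $f$, and $f/G$ is again regular.

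We now show that the rest of $Y$ has codimension at least two. Consider a cluster of $k$ coincident particles at a fixed position. Suppose that it meets $h$ of the sets, in $k_v$ particles each, so that $\sum k_v=2k$. By (a) it contributes a point of $\prod{\cal H}_{k_v}$, which by (b) is irreducible of dimension $2k-h$. If one set contains the share of the cluster that belongs to another, their local ideals are nested, because inclusion is a closed condition. There are three cases.

If $h=2$, both sets contain the cluster. The two ideals coincide, leaving at most $k-1$ parameters.

If $h=3$, two of the sets are disjoint. They split the cluster, and the third set contains it. For $k=2$ there is at most one parameter. For $k\ge3$ one of the two parts has $k'\ge2$ particles. Since $(y,x^k)\not\subset(x,y^{k'})$, nesting defines a proper closed subset of the product. This leaves at most $2k-4$ parameters.

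If $h\ge4$, there are at most $2k-4$ parameters.

Add two parameters for the position of the cluster, and compare with the $2k$ parameters of separate particles. A coincident pair lowers the dimension by at least one, and a larger cluster lowers it by at least two. So two pairs, or any larger cluster, occur in codimension at least two. On a normal variety, regular functions extend across such a set. This proves the claim.

For $X$ with distinct points, the curve $\tau\mapsto\tau X$ lifts to $Y$, and by properness it has a limit $o(X)$ at $\tau=0$. In a chart around that point $f(\tau X)=O(G(\tau X))=O(\tau^E)$. Hence $f$ has no terms of degree below $E$.

Finally let $S_v$ be closed shells of fluxes $q_v$, and let all $\Phi_{S_v}(X)\ne0$. On the points of $S_v$, each monomial of degree $q_v+1$ equals a polynomial of lower degree. Scaling by $\tau\to0$ sends the coefficients of that polynomial to zero, so the limiting ideal is $(x,y)^{q_v+1}$. Thus $o(X)$ lies over a point of $Y_0$ that does not depend on $X$, and it takes finitely many values. There we may take $G=\prod\Phi_{S_v}^{p_v}$. The degree $E$ part $f_E$ satisfies $f_E(X)/G(X)=(f/G)(o(X))$. A rational function with finitely many values on a dense open set is constant. $\Box$

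We can now solve the model (\ref{K}). Put $s=\sum_a m_a^{-2}$, $m_*=\max_a m_a$, and
\begin{equation}
\nu=\frac{1}{\left(p+1/\sqrt{s}\right)^{2}} .
\label{nu}
\end{equation}

{\bf Theorem 1.} {\it (i) On $\C^2$ the least degree of a zero mode is $E=p\,e_2(N)+\sum_a m_a e_2(N_a)$.

(ii) On $\CP^2$, with flux $D$ in every layer and the $N_a$ unrestricted, the largest particle number with zero energy obeys
\begin{equation}
\frac{\nu}{2}D^2-n\le N_{\max}\le\frac{\nu}{2}\Big[D+\frac32(p+m_*)\Big]^2 .
\label{Nmax}
\end{equation}
The maximal filling factor is therefore exactly (\ref{nu}).

(iii) If $N_a=g_2(q_a)$, $N=g_2(q)$, and layer $a$ has flux $D_a=pq+m_aq_a$, then the singlet (\ref{psi}) is the unique ground state. Adding a particle or removing a flux quantum makes the ground state energy positive.

(iv) The filling $\nu$ is irrational exactly when $s$ is not the square of a rational number. In that case the conditions of (iii) hold for infinitely many $N$, with $D_a-D_b=m_b-m_a$ and with filling tending to $\nu$.}

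{\it Proof.} The Lemma, applied to the set of all particles and to the $n$ layers, gives the lower bound in (i). A product of lowest Slater determinants attains it.

The function $e_2(k)$ is linear between consecutive triangular numbers. At those numbers, by (\ref{shell}),
\begin{equation}
e_2(k)\ge\tfrac23\,k\big(\sqrt{2k}-\tfrac32\big).
\end{equation}
The right side is convex, so this holds for all $k$. H\"older's inequality gives $\sum m_aN_a^{3/2}\ge N^{3/2}/\sqrt s$. Inserting both in (\ref{charts}), which reads $2DN\ge3E$, we get
\begin{equation}
D\ge\sqrt{2N}\,\big(p+1/\sqrt s\big)-\tfrac32(p+m_*).
\end{equation}
This is the upper bound in (\ref{Nmax}). For the lower bound put $\lambda=D/(1+p\sqrt s)$ and $N_a=\lfloor\lambda^2/2m_a^2\rfloor$. A set of $k$ particles has a Slater determinant of flux $\lfloor\sqrt{2k}\rfloor$. The product of such determinants, with the powers in (\ref{psi}), needs flux at most $p\lambda\sqrt s+\lambda=D$. It has at least $s\lambda^2/2-n=\nu D^2/2-n$ particles.

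In (iii), Eq.~(\ref{shell}) makes (\ref{charts}) an equality. Every zero mode then has degree $E$, and by the Lemma it is a multiple of (\ref{psi}). Removing flux violates (\ref{charts}). So does adding a particle to layer $a$, which raises the left side by $2D_a$ and the right side by $3(D_a+p+m_a)$.

The first assertion of (iv) follows from $\nu^{-1}=p^2+s^{-1}+2p/\sqrt s$. For the second, put $M=\prod m_a$ and $q_a=tM/m_a-1$, with $t$ a positive integer. Then $2N=\alpha t^2+\beta t$, where $\alpha=M^2s$ and $\beta=\sum M/m_a$ are integers. We need $8N+1=u^2$ with $u=2q+3$. This is the Pell equation
\begin{equation}
(2\alpha t+\beta)^2-\alpha u^2=\beta^2-\alpha .
\end{equation}
Since $\alpha$ is not a square, $\mathbb Z[\sqrt\alpha]$ has a unit $\varepsilon>1$ of norm one. Replacing it by a power, we may assume $\varepsilon\equiv1$ modulo $2\alpha$. Then
\begin{equation}
2\alpha t+\beta+u\sqrt\alpha=(\beta+\sqrt\alpha)\,\varepsilon^j
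\end{equation}
gives a solution with integer $t>0$ and odd $u$ for each $j\ge1$. Here $D_a=pq+tM-m_a$ and $q\sim tM\sqrt s$, so the filling tends to $\nu$. $\Box$

For example, the counterpart of the $2/5$ state has $p=n=2$, $m_a=1$ and
\begin{equation}
\nu=\frac{2}{9+4\sqrt2}.
\end{equation}
It is the unique ground state of two equally populated layers at $(N,D)=(6,5)$, $(210,51)$, $(7140,319),\dots$. The Jain series becomes $\nu=(p+n^{-1/2})^{-2}$.

We turn to $S^4$, where $d=3$, and begin with the bosonic parent fluid. Its Hamiltonian is (\ref{H}) with all $K_{ij}=2$, that is, the contact interaction $\sum P_0(ij)$. The Lemma applies here after one coordinate has been traded for a layer index.

{\bf Theorem 2.} {\it At flux $D=2q$ on $S^4$, bosons with the contact interaction have no zero mode for $N>g_3(q)$. For $N=g_3(q)$ the only zero mode is $\Phi^2$. The maximal filling factor is $1/8$.}

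{\it Proof.} Let $f\neq0$ be a symmetric homogeneous zero mode on $\C^3$, with coordinates $(x,y,w)$. Expand $f=\sum_b f_b(x,y)\prod_i w_i^{b_i}$. Among the $b$ with $f_b\ne0$, choose one that maximizes $\sum b_i^2$. This is the method of root configurations \cite{BH}; related leading term arguments on $\C^2$ are in \cite{Cavey,Turner2}.

Fix $i,j$, and keep only the terms of $f$ with the same $b_i+b_j$ and the same remaining exponents. Their sum still vanishes to second order at $z_i=z_j$, because that condition respects this grading. By maximality, the sum is a power of $w_iw_j$ times a form of degree $|b_i-b_j|$ in $w_i,w_j$. Its term of order $r<2$ in $(x_i-x_j,y_i-y_j)$ is divisible by $(w_i-w_j)^{2-r}$, and so it is zero if $2-r>|b_i-b_j|$. Therefore $f_b$ vanishes to order at least $2-|b_i-b_j|$ at $(x_i,y_i)=(x_j,y_j)$.

These are the conditions of the Lemma for the non-empty sets
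\begin{equation}
W_a=\{i:\ b_i=a\ \hbox{or}\ a+1\},\qquad a\ge-1,
\end{equation}
with all exponents equal to one. The set $W_{2a}$ is given by $\lfloor b_i/2\rfloor=a$, and $W_{2a-1}$ by $\lceil b_i/2\rceil=a$. Since $b_i=\lfloor b_i/2\rfloor+\lceil b_i/2\rceil$, we obtain
\begin{eqnarray}
\deg f&\ge&\sum_{a\ge0}\big[a|W_{2a}|+e_2(|W_{2a}|)\big]\nonumber\\
&&+\sum_{a\ge0}\big[a|W_{2a-1}|+e_2(|W_{2a-1}|)\big].
\label{two}
\end{eqnarray}
Each sum is the total degree of $N$ distinct monomials in three variables. Hence $\deg f\ge2e_3(N)$, and (\ref{charts}) becomes $3qN\ge4e_3(N)$. This is an equality for $N=g_3(q)$, and it fails for larger $N$.

For $N=g_3(q)$ a zero mode on $S^4$ thus has degree $2e_3(N)$, and both sums in (\ref{two}) are minimal. So $|W_{2a}|=|W_{2a-1}|=g_2(q-a)$ for $0\le a\le q$. It follows that $\sum\lfloor b_i/2\rfloor=\sum\lceil b_i/2\rceil$, so all $b_i$ are even, and $b$ is fixed up to permutation. The $W_a$ are closed shells, so the Lemma fixes $f_b$ up to a constant. By symmetry, every non-zero $f$ has $f_b\ne0$ for this one $b$. Hence $f\mapsto f_b$ embeds the zero modes in a one-dimensional space, and $\Phi^2$ is one of them. $\Box$

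We next condense quasiholes, with all particles in a single layer. This is the branch of the hierarchy proposed in \cite{Chen}. We alternate particle-hole conjugation with flux attachment, as was done in two dimensions by Girvin and by MacDonald et al.\ \cite{Girvin}. The new difficulty is that the particle numbers are no longer closed shells, so a Slater determinant would break the symmetry.

On $S^4$ this can be avoided. Let $R$ be the antisymmetric $Sp(4)$ invariant matrix. For even $N$, let $q(N)$ be the least odd integer with $g_3(q)\ge N$, and define
\begin{equation}
F_N(z)={\rm Pf}\big[(z_i^TRz_j)^{q(N)}\big].
\label{pf}
\end{equation}
This is an antisymmetric singlet of flux $q(N)\sim(6N)^{1/3}$. It is also non-zero. Indeed $(z^TRz')^q$ is a non-zero invariant antisymmetric tensor of the irreducible space $V_q$, so it is non-degenerate. In a suitable basis it equals $\sum_a[u_a(z)v_a(z')-v_a(z)u_a(z')]$. Then $F_N$ is the sum of the linearly independent Slater determinants made from $N/2$ of the pairs $(u_a,v_a)$. The same argument shows that $g_3(q)$ is even for odd $q$.

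Fix $p_0\ge1$, positive even integers $p_1,\dots,p_n$, and an odd integer $Q>0$. Start from $\Psi_{n+1}=1$, $N_{n+1}=0$ and $D_{n+1}=Q$. For $j=n,\dots,0$ put
\begin{eqnarray}
N_j&=&g_3(D_{j+1})-N_{j+1},\nonumber\\
D_j&=&p_j\,q(N_j)+D_{j+1},\label{rec}\\
\Psi_j(z)&=&F_{N_j}(z)^{p_j}\int d\eta\;\Phi(z,\eta)\,\overline{\Psi_{j+1}(\eta)}.
\label{hier}
\end{eqnarray}
The integral runs over the unit spinors $\eta$ of the $N_{j+1}$ quasiholes, and $\Phi$ is the closed shell determinant of flux $D_{j+1}$. The innermost fluid $\Psi_n$ is the Zhang-Hu state of exponent $p_n+1$. The physical state is $\Psi_0$, which is fermionic for even $p_0$ and bosonic for odd $p_0$.

{\bf Theorem 3.} {\it For every odd $Q$, $\Psi_0$ is a non-zero $SO(5)$ singlet of exactly uniform density. It is a zero mode of (\ref{H}) with $K_{ij}=p_0+1$. As $Q\to\infty$ its filling factor tends to $\nu=\xi_0^{-3}$, where
\begin{equation}
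\xi_n=p_n+1,\qquad \xi_j=p_j+\frac{1}{\sqrt[3]{1-\xi_{j+1}^{-3}}}.
\label{xi}
\end{equation}
Different sequences $(p_0,\dots,p_n)$ give different $\nu$, and $\nu$ is irrational for all $n\ge1$.}

{\it Proof.} By induction $D_j$ is odd for $j\ge1$, and every $N_j$ is even. Also $N_j>0$, because $N_{j+1}\le g_3(D_{j+2})<g_3(D_{j+1})$ for $j<n$. So all the Pfaffians are defined.

Expand $\Phi$ along the rows of the quasiholes. Up to a common non-zero constant and a sign, the integral sends each Slater determinant of orthonormal orbitals to the determinant of the complementary orbitals. It is therefore injective on antisymmetric states. It maps singlets to singlets, since $\Phi$ and the measure are invariant. Multiplication by the non-zero polynomial $F_{N_j}^{p_j}$ has both properties too, and for $j\ge1$ it preserves antisymmetry. So $\Psi_0$ is a non-zero singlet. By Schur's lemma its one-body density matrix is a multiple of the identity. It is a product of $p_0+1$ antisymmetric factors, and hence a zero mode.

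Let $\xi_j$ be the limit of $D_j/(6N_j)^{1/3}$. The first line of (\ref{rec}) gives $6N_j/D_{j+1}^3\to1-\xi_{j+1}^{-3}$ for $j<n$, and the second then gives (\ref{xi}). For $j<n$ we have $\xi_{j+1}\ge3$, so $p_j+1<\xi_j<p_j+2$. The sequence can therefore be read off from $\xi_0$.

For irrationality, let $\sigma$ be any embedding of the algebraic numbers in $\C$. We claim that $\sigma\xi_j-p_j$ lies within $0.1$ of a cube root of unity. This is clear for $j=n$. If it holds for $j+1$, then $|\sigma\xi_{j+1}|\ge\sqrt3-0.1$, so $\theta=(\sigma\xi_{j+1})^{-3}$ has $|\theta|<0.24$. The binomial series gives $|(1-\theta)^{-1/3}-1|\le0.76^{-1/3}-1<0.1$, which proves the claim. In particular all conjugates of $\xi_j$ have positive real part.

If $\xi_j^3$ were rational and $\xi_j$ irrational, then $e^{2\pi i/3}\xi_j$ would be a conjugate with negative real part. So rational $\xi_j^3$ implies rational $\xi_j$, and then rational $\xi_{j+1}^3$. A rational $\nu$ would thus make $\xi_{n-1}$ rational, and $(p_n+1)^3-1$ would be a positive cube. This is impossible. $\Box$

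The first daughter of the $1/27$ state, for example, has $\nu=(2+3/\sqrt[3]{26})^{-3}$, in place of the value $8/217$ in (\ref{chen}).

The construction (\ref{hier}) works for any $d$ if $F_N$ is replaced by a Slater determinant of $N$ lowest monomials. The states are then non-zero and homogeneous, though in general not singlets, and $3$ is replaced by $d$ in (\ref{xi}) and in $\nu$. For $d=2$ they come from exact eigenstates of the matrix model \cite{ADHM} at level $p_0+1$, with no added fields. For $d=1$ the recursion gives $\xi_0=p_0+1+c$, with $c$ the continued fraction in (\ref{chen}). The first formula of (\ref{chen}) is thus the case $d=1$ of (\ref{xi}).

Finally we show that Theorems 1 and 2 cannot be extended without restriction. Put $g=g_d(D)$, and suppose that for every $i$
\begin{equation}
g\ge2^{d+2}\sum_{j\ne i}\binom{K_{ij}+d-1}{d}.
\label{lll}
\end{equation}
We claim that a zero mode with any prescribed statistics in each layer then exists at flux $D+q$, provided $g_d(q)\ge N$. The argument is a form of the quantum Lov\'asz local lemma \cite{AKS}.

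The binomial in (\ref{lll}) counts the Taylor coefficients in $z_i-z_j$ that must vanish. Each is a polynomial of degree at most $2D$, and $g_d(2D)\le2^dg$. So the ranks $r_{ij}$ of the pair constraints obey $\sum_jr_{ij}\le g^2/4$. Let $\Omega(S)$ be the number of independent zero modes of a set $S$ of distinguishable particles, with $\Omega(\emptyset)=1$. When particle $i$ is added, the constraint for the pair $ij$ takes values in a space of dimension $r_{ij}\Omega(S\setminus j)$. Hence
\begin{equation}
\Omega(S\cup i)\ge g\,\Omega(S)-\sum_{j\in S}r_{ij}\,\Omega(S\setminus j).
\end{equation}
Induction on $|S|$ gives $\Omega(S\cup i)\ge g\,\Omega(S)/2$, so a zero mode $f\ne0$ exists. At a generic configuration $X$, choose $u_i\in V_q$ with $u_i(X_j)=\delta_{ij}$. Symmetrizing or antisymmetrizing $f\prod u_i(z_i)$ within each layer gives a zero mode that is non-zero at $X$. This proves the claim.

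On $\CP^2$, divide the particles into four equal sets, and repeat the division $L$ times in all. Give the whole set the exponent $2$, and each set of depth $j\ge1$ the exponent $2^j$. For large $N$ the product of determinants needs flux $(L+2)\sqrt{2N}$. A pair whose smallest common set has depth $j$ has $K=2^{j+1}$, so the sum in (\ref{lll}) is at most $4(L+1)N$. Zero modes therefore exist at flux $(8\sqrt{L+1}+1)\sqrt{2N}$, to leading order. For $L\ge64$ they are denser than the product state.

On $\CP^6$, take $K_{ij}=m$ and $N=g_6(q)\sim q^6/720$. Condition (\ref{lll}) holds for $D\ge(256N)^{1/6}(m+5)$, and $(256/720)^{1/6}<0.85$. For $m>35$ and large $q$ there is thus a zero mode at flux below $mq$, denser than $\Phi^m$. So a proof of uniqueness must use the value of $d$ or of $m$. Uniqueness for odd $m$ on $S^4$ was argued in \cite{Chern}, and checked for $m=3$ and four particles in \cite{Zhao}. We have not relied on it.

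In summary, we have obtained hierarchical 4-dimensional QHF states as exact and unique ground states of two-body Hamiltonians, at the maximal fillings (\ref{nu}). On $S^4$ we have established the bosonic parent state and constructed the whole quasihole hierarchy, with the fillings (\ref{xi}). The radicals appear because flux attachment adds an integer to $\nu^{-1/d}$, while adding layers and conjugating particles and holes act linearly on $\nu$. We have not proved a gap in the thermodynamic limit, and we have not found a local Hamiltonian that selects the states (\ref{hier}) among the zero modes of their parent.

\end{document}
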